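\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\cH{{\cal H}}
\def\cP{{\cal P}}
\def\cL{{\cal L}}
\def\e{\varepsilon}
\def\ex{{\rm ex}}
\title{\bf Counting substructures exactly: quadruple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mubayi found asymptotically the minimum number of copies of $F$ in a quadruple system with $\ex(n,F)+q$ edges, for $q<\delta n$ when $F$ is a book and for $q<\delta n^2$ when $F$ is the expanded triangle. We find the minimum exactly, for $q\le\delta n^3$ and $q\le\delta n^4$ respectively. This confirms his supersaturation conjecture for these systems, in ranges whose exponents are optimal. For the books with three and four pages we also extend his asymptotic formula to all $q=o(n^4)$.
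\end{abstract}

\section{Introduction}

For a $k$-graph $F$ with Tur\'an number $\ex(n,F)$, let $h_F(n,q)$ be the least number of copies of $F$ in an $n$ vertex $k$-graph with $\ex(n,F)+q$ edges. Let $c(n,F)$ be the least number of copies created by adding one edge to an extremal $F$-free $k$-graph. For the triangle, the study of $h_F$ goes back to Rademacher and Erd\H os. Lov\'asz and Simonovits \cite{LS} determined it for $q\le\delta n^2$, Razborov \cite{R} found it asymptotically at every density, and Liu, Pikhurko and Staden \cite{LPS} found it exactly at densities bounded away from 1. Pikhurko and Yilma \cite{PY} treated color critical graphs.

Mubayi \cite{M3,M2} began the study of hypergraphs. He conjectured that $h_F(n,q)\ge qc(n,F)$ for stable $F$, fixed $q$ and large $n$. This is false in general \cite{MY,LLLW,ZLTH}. On the positive side, Zhang, Liu, Hong, Wang and Hu \cite{ZLHWH} proved equality for $q\le\delta n^{k-1}$ when $F$ is the $k$-uniform expansion of a color critical graph of chromatic number above $k+1$. Their theorem does not cover the four 4-graphs of \cite{M3}, for which the asymptotic bounds of that paper are the best we know of. These four are our subject.

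For each of them and each ordered vertex partition $\cP$, we specify below an $F$-free 4-graph $K(\cP)$ and one type of non-edge. The type of a set lists the sizes of its intersections with the parts. Let $c(\cP)$ be the number of copies of $F$ created by adding one edge of the specified type, and let $s$ be the average part size.

\begin{definition}
Let $g_F(n,q)$ be the minimum of
$$c(\cP)\big(\ex(n,F)+q-|K(\cP)|\big)$$
over all $\cP$ whose parts have sizes between $0.9s$ and $1.1s$.
\end{definition}

All these values $c(\cP)$ have the same order of magnitude, so a minimizing $\cP$ has $\ex(n,F)+q-|K(\cP)|=O(q)$. If $q=o(n^4)$, then its parts have size $(1+o(1))s$ and $g_F(n,q)=(1+o(1))qc(n,F)$.

Notation: We write $\#F$ for the number of copies of $F$ in the 4-graph $\cH$ under discussion. Given $\cP$, put $K=K(\cP)$. Then $B=\cH\setminus K$ is the set of {\em bad} edges and $M=K\setminus\cH$ is the set of {\em missing} edges. The number of members of $B$ containing a set $T$ is $d_B(T)$, and $d_M(T)$ is defined likewise. Finally, $x^+=\max\{x,0\}$.

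We rely on the following known results.

\begin{theorem}[{\cite{P,FPS,FMP,KS}}]\label{known}
Let $F$ be one of $P_2,P_3,P_4,C_3$, defined below. For large $n$, the extremal $F$-free 4-graphs are the largest of the $K(\cP)$. Every $F$-free 4-graph with $\ex(n,F)-o(n^4)$ edges differs in $o(n^4)$ edges from some $K(\cP)$ with parts of size $(1+o(1))s$.
\end{theorem}

The removal lemma \cite{G,NRS,RS} says that a 4-graph with $o(n^{|V(F)|})$ copies of $F$ can be made $F$-free by deleting $o(n^4)$ edges. So, as in \cite{M3}, if $|\cH|\ge\ex(n,F)$ and $\#F=o(n^{|V(F)|})$, then there is a partition with
\begin{equation}\label{stab}
|B|+|M|=o(n^4)\quad\hbox{and parts of size }(1+o(1))s.
\end{equation}

\subsection{Books}

{\bf $P_2=\{123a,123b,abcd\}$.} There are four parts, of sizes $n_1,\dots,n_4$, and $K$ consists of the sets of type $(1,1,1,1)$. The specified type is $(2,2,0,0)$, and
$$c(\cP)=(n_1+n_2-4)n_3n_4.$$

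{\bf $P_3=\{123a,123b,123c,abcd\}$.} There are two parts $X,Y$, and $K$ consists of the sets of type $(2,2)$. The specified type is $(3,1)$, and
$$c(\cP)=2(|X|-3)(|Y|-1)(|Y|-2).$$

{\bf $P_4=\{123a,123b,123c,123d,abcd\}$.} There are two parts $X,Y$, and $K$ consists of the sets of types $(3,1)$ and $(1,3)$. The specified type is $(2,2)$, and
$$c(\cP)=2\binom{|X|-2}3+2\binom{|Y|-2}3.$$

When the parts have size $(1+o(1))s$ and are suitably ordered, the specified type is the cheapest. For $P_2$, the types $(2,1,1,0)$, $(3,1,0,0)$ and $(4,0,0,0)$ create about $3s^3$, $3s^3$ and $6s^3$ copies. For $P_3$, type $(4,0)$ creates $2(|X|-4)|Y|(|Y|-1)$ copies. For $P_4$, it creates about $4s^3/3$.

Mubayi \cite{M3} proved $h_{P_l}(n,q)\ge(1-\e)qc(n,P_l)$ for $q<\delta n$. We prove the following two theorems.

\begin{theorem}\label{books}
Fix $l\in\{2,3,4\}$. There are $\delta>0$ and $n_0$ such that
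$$h_{P_l}(n,q)=g_{P_l}(n,q)\qquad\hbox{for }n>n_0\hbox{ and }1\le q\le\delta n^3.$$
Every 4-graph attaining the minimum contains $K(\cP)$ for a minimizing $\cP$.
\end{theorem}

\begin{theorem}\label{asym}
For every $\e>0$ there are $\delta>0$ and $n_0$ such that, for $n>n_0$, $1\le q\le\delta n^4$ and $l\in\{3,4\}$,
$$(1-\e)qc(n,P_l)\le h_{P_l}(n,q)\le(1+\e)qc(n,P_l).$$
For $l=2$ the same holds with $1/2-\e$ in place of $1-\e$.
\end{theorem}

We have not been able to remove the factor $1/2$ for $P_2$ when $q>\delta n^3$. It would suffice to prove Lemma \ref{link}(i) for $P_2$ with $\lambda=2$.

\subsection{Expanded triangle}

For $C_3=\{1234,3456,1256\}$, the 4-graph $K$ is the same as for $P_4$. The specified type is $(0,4)$, and $c(\cP)=3|X|(|Y|-4)$. Mubayi \cite{M3} proved $h_{C_3}(n,q)\ge(1-\e)qc(n,C_3)$ for $q<\delta n^2$. We obtain an analogue of the Lov\'asz--Simonovits theorem.

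\begin{theorem}\label{C3}
There are $\delta>0$ and $n_0$ such that
$$h_{C_3}(n,q)=g_{C_3}(n,q)\qquad\hbox{for }n>n_0\hbox{ and }1\le q\le\delta n^4.$$
Every 4-graph attaining the minimum consists of $K(\cP)$, for a minimizing $\cP$, together with a $C_3$-free 4-graph inside the smaller part.
\end{theorem}

The exact formulas show how far Mubayi's conjectured bound remains valid.

\begin{corollary}\label{range}
Let $\alpha=3$ for $F\in\{P_2,P_3\}$ and $\alpha=2$ for $F\in\{P_4,C_3\}$. There are $\delta,C>0$ such that $h_F(n,q)=qc(n,F)$ for all large $n$ and $1\le q\le\delta n^\alpha$, while $h_F(n,q)<qc(n,F)$ for $q=\lceil Cn^\alpha\rceil$ and infinitely many $n$.
\end{corollary}

Our starting point (\ref{stab}) and the use of bad and missing edges come from \cite{M3}. Pricing an exceptional vertex by its link follows \cite{PY}; see also \cite{ZLHWH}. The graph on pairs in Section 3 is the one used for the Tur\'an problem in \cite{F,KS}.

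To prove a statement for $q\le\delta n^\alpha$ and $n>n_0$, it is enough to prove it along every sequence with $n\to\infty$ and $q=o(n^\alpha)$. We do this throughout, passing to subsequences when convenient.

\section{Counting books}

Let $F=P_l$. A copy of $F$ has a {\em spine} $123$, $l$ {\em pages} containing the spine, and a {\em base} $abcd$. The vertex of a page outside the spine is its {\em tip}. The base and any page share one vertex and together cover all seven vertices. A triple is {\em live} if it lies in an edge of $K$. For $l=2,3,4$ respectively, put
$$\kappa=\tfrac12,\ \tfrac12,\ \tfrac16,\qquad d_0=1,\ \tfrac12,\ \tfrac23,\qquad \lambda=1,\ 2,\ \tfrac23.$$
If the parts have size $(1+o(1))s$, then $c(\cP)=(4\kappa+o(1))s^3$ and all degrees in $K$ are $(d_0+o(1))s^3$.

\medskip\noindent{\bf The upper bounds.}
Add to $K$ a family $E$ of edges of the specified type. We claim that a copy of $F$ using two members of $E$ has two pages in $E$. Otherwise its base and exactly one page are in $E$, and its spine is live. For $P_2$, no member of $E$ contains a live triple. For $P_3$, two tips would lie in $Y$, so the base could not have type $(3,1)$. For $P_4$, the base would have type $(3,1)$ or $(1,3)$. This proves the claim.

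Label the vertices by residues modulo $n$, and divide the sets of the specified type into classes according to their sum. Two sets in one class share at most two vertices. Choosing $E$ from the $j=\lceil O(|E|/n^3)\rceil$ largest classes gives
$$c(\cP)|E|+O((j-1)n^2|E|)$$
copies of $F$. Hence $h_F\le g_F$ for $q=o(n^3)$, and $h_F\le(1+o(1))qc(n,F)$ for $q=o(n^4)$.

\medskip
For the lower bounds, consider a vertex set that contains a proportion $x_i$ of the $i$th part. The number of ways to choose $l$ tips from it and extend them to a base in $K$ is $(\psi+o(1))s^4$, where, for $l=2,3,4$ respectively,
$$\psi=\sum_{i<j}x_ix_j,\qquad \psi=\frac{x_1x_2(x_1+x_2)}2,\qquad \psi=\frac{x_1x_2(x_1^2+x_2^2)}6.$$
With $\sigma=(\sum x_i-1)^+$ we have
\begin{equation}\label{psi}
\psi\ge\sigma\quad(l=2),\qquad \psi\ge\frac\sigma2\quad(l=3),\qquad \psi\ge\frac{\sigma+\sigma^3}6\quad(l=4).
\end{equation}
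The first inequality follows from multilinearity. For the other two, if $x_1+x_2$ is fixed, then $\psi$ increases with $x_1x_2$, and $x_1x_2\ge\sigma$.

\begin{lemma}\label{small}
There is $\gamma>0$ such that the following holds for large $n$. Suppose that the parts have sizes within $\gamma n$ of $s$ and are ordered so as to minimize $c(\cP)$. If every vertex lies in at most $\gamma n^3$ members of $B\cup M$, then
$$\#F\ge c(\cP)(|B|-|M|)+\kappa s^3|M|/4.$$
\end{lemma}

\begin{proof}
Fix a small constant $\rho>0$. In this proof $o(1)$ refers to $\gamma\to0$ and $n\to\infty$. For $e\in B$, let $c_0(e)$ count the copies in $K+e$ with base $e$. For a live $T\subset e$, let $c_T(e)$ count those with spine $T$ and page $e$. There are weights $w_T(e)\le c_T(e)$ such that
$$w_T(e)=(\kappa+o(1))s^3,\qquad c_0(e)+\sum_Tw_T(e)\ge c(\cP).$$
For $l=3,4$ take $w_T=c_T$. For $l=2$, only edges of type $(2,1,1,0)$ contain live triples. Such an edge contains two, and both $c_0$ and $c_T$ are $(1+o(1))s^3$, so take $w_T=(c(\cP)-c_0)/2$.

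There are $o(n^3|M|)$ pairs consisting of a bad edge and a missing edge that share exactly one vertex. Each pair forms the base and a page of $O(1)$ copies. We discard these copies at a total cost of $o(n^3|M|)$. Up to this error, $\cH$ has $\sum_ec_0(e)$ copies with a bad base and all pages in $K$.

For a live $T$, let $N_T$ count the copies in $\cH$ with spine $T$ and base in $K$. Put
$$\beta_T=d_B(T)/s,\qquad\mu_T=d_M(T)/s,\qquad w_T=\sum_{e\supset T}w_T(e).$$
Call $T$ {\em heavy} if $\beta_T>\rho$, and {\em light} otherwise. A bad page and a missing page lie together in $O(n^2)$ copies. So, apart from the discarded copies,
$$N_T-w_T\ge-O(\rho)\mu_Ts^4\qquad\hbox{for light }T.$$

For heavy $T$, evaluate $\psi$ at the neighborhood of $T$. Since $|M|=o(n^4)$, we have $N_T-w_T\ge(\psi-\kappa\beta_T-o(1))s^4$. By (\ref{psi}), $\psi-\kappa\beta_T\ge-\kappa\mu_T-o(1)$. If $\mu_T=0$, then (\ref{psi}) gives $\psi-\kappa\beta_T\ge\rho^3/6-o(1)$ for $l=2,4$. The formula for $\psi$ gives the same for $l=3$. By continuity there is $\rho'=\rho'(\rho)>0$ such that $\psi-\kappa\beta_T\ge\rho'$ whenever $\mu_T\le\rho'$.

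Suppose that there are $t$ heavy triples, of which $t_1$ have $\mu_T\le\rho'$. Then $t=o(n^3)$ and $t-t_1\le4|M|/(\rho's)$. Let $I$ count the incidences between missing edges and light triples. By the Kruskal--Katona theorem, only $O(t^{4/3})=o(tn)$ quadruples have four heavy triples. Hence $I\ge|M|-o(tn)$. Summing our estimates and using $\sum\mu_T=4|M|/s$ gives
$$\#F-c(\cP)(|B|-|M|)\ge(\kappa-O(\rho))s^3I+\rho't_1s^4-o(ts^4+s^3|M|).$$
The right side is at least $\kappa s^3|M|/4$.
\end{proof}

The {\em link} of a vertex is the set of triples that form an edge with it. The links occurring in $K$ are called {\em standard}.

\begin{lemma}\label{link}
Let the parts have size $(1+o(1))s$. Add to $K$ a vertex $v$ whose link has $ds^3$ triples, and suppose that this creates $ts^6$ copies of $F$.

{\rm(i)} We have $t\ge\lambda(d-d_0)-o(1)$.

{\rm(ii)} If $t=o(1)$ and $d\ge d_0-o(1)$, then the link of $v$ differs from a standard link in $o(n^3)$ triples.
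\end{lemma}

\begin{proof}
We omit the $o(1)$ terms.

Case 1: $l=2$. Let $\tau_i$ be the density in the link of the triples meeting every part except the $i$th, and put $d'=d-\sum\tau_i$. The copies in which $v$ lies only in the base contribute at least $d'$. Those in which $v$ is a tip contribute at least $\sum_i\tau_i\sum_{j\ne i}\tau_j$. Thus $t\ge d'+2\sum_{i<j}\tau_i\tau_j$, which is at least $d-1$ by (\ref{psi}). If $t=0$ and $d\ge1$, then $d'=0$ and one $\tau_i$ equals 1, while the others vanish.

In the remaining cases, let $p,r,r',p'$ be the densities in the link of the triples of types $(3,0),(2,1),(1,2),(0,3)$. Then $6d=p+p'+3r+3r'$. To count copies with $v$ in the spine, we apply (\ref{psi}) to the neighborhood of each triple containing $v$. We then use convexity separately on the three types of such triples.

Case 2: $l=3$. According as $v$ lies only in the base, is a tip, or lies in the spine, we get
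\begin{align*}
t\ge{}&\frac{p+p'}{12}+\frac{r'(p+r)+r(p'+r')}4\\
&+\frac{(r+r'-1)^+}2+\frac{(p+r-1)^++(p'+r'-1)^+}4.
\end{align*}
Bound the three positive parts from below by $r+r'-1$, $(1-r')(p+r-1)$ and $(1-r)(p'+r'-1)$. The result is $t\ge(p+p')/3+r+r'-1=2d-1$. If $t=0$, then $p=p'=rr'=0$, and $d\ge1/2$ forces $\{r,r'\}=\{0,1\}$.

Case 3: $l=4$. Put $\pi=p+p'$ and $\sigma=r+r'-1$. In the same way,
$$36t\ge3rp+3r'p'+2pp'+3(p+r-1)^++3(p'+r'-1)^++6(\sigma+\sigma^3)^+.$$
We need $36t\ge4\pi+12\sigma-4$. Since $rp\ge(p+r-1)^+$, and similarly for $r'p'$, we have $36t\ge6(\pi+\sigma-1)^++6\sigma^+$. This suffices if $\sigma\le0$ or $\pi\ge1$. Otherwise we use $r,r'\ge\sigma$ to get
$$36t-(4\pi+12\sigma-4)\ge3\sigma\pi+3(\pi+\sigma-1)^++6\sigma^3-6\sigma-4\pi+4.$$
The right side is piecewise linear in $\pi$. At $\pi=0$, $1-\sigma$ and $1$ it equals $6\sigma^3-6\sigma+4$, $\sigma(1-3\sigma+6\sigma^2)$ and $6\sigma^3$. All three are nonnegative.

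If $t=0$, then $rp=r'p'=pp'=0$ and $r+r'\le1$. So $6d\ge4$ forces $(p,r,r',p')$ to be $(1,0,1,0)$ or $(0,1,0,1)$.
\end{proof}

\noindent{\bf Proof of Theorems \ref{books} and \ref{asym}.}
Let $q=o(n^4)$, and let $\cH$ attain $h_F(n,q)$. The upper bound allows us to take a partition satisfying (\ref{stab}). With $\gamma$ as in Lemma \ref{small}, let $Z$ consist of the vertices whose link differs from every standard link in more than $\gamma n^3/2$ triples. Put $z=|Z|$.

By (\ref{stab}), all but $o(n)$ vertices have a link within this distance of the standard link of their own part. So $z=o(n)$, and after moving $o(n)$ vertices, Lemma \ref{small} applies to $\cH-Z$. Put $q_0=|\cH-Z|-\ex(n-z,F)$ and fix $\e\in(0,1)$. Since $\lambda\le4\kappa$, the 4-graph $\cH-Z$ has at least $(1-\e)\lambda s^3q_0$ copies of $F$.

For $v\in Z$, define $d_v$ and $t_v$ from its link as in Lemma \ref{link}. There is a constant $\gamma'>0$ such that
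$$t_v\ge(1-\e)\lambda(d_v-d_0)+\gamma'.$$
Otherwise $t_v\ge0$ and part (i) would give $d_v=d_0+o(1)$ and $t_v=o(1)$ along a subsequence, contrary to part (ii). Only $o(n^6)$ of these $t_vs^6$ copies use a missing edge avoiding $v$ or a second vertex of $Z$.

Also $\ex(n,F)-\ex(n-z,F)\ge z(d_0-o(1))s^3$, so $q\le q_0+\sum_{v\in Z}(d_v-d_0+o(1))s^3$. Therefore
$$\#F\ge(1-\e)\lambda s^3q+(\gamma'-o(1))zs^6.$$
This proves Theorem \ref{asym}. If $q=o(n^3)$, then $\#F\le g_F(n,q)=o(n^6)$, so $z=0$. Lemma \ref{small} now gives $\#F\ge g_F(n,q)+\kappa s^3|M|/4$, and Theorem \ref{books} follows. \qed

\section{Counting expanded triangles}

Let $\Gamma$ be the graph whose vertices are the pairs of vertices of $\cH$, with two pairs adjacent when their union is an edge of $\cH$. Each of the three {\em splits} of an edge into two pairs gives a $\Gamma$-edge. The triangles of $\Gamma$ are the copies of $C_3$.

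Given a partition with $|X|\ge|Y|$, let $U$ be the set of pairs meeting both parts, and let $W$ be the set of all other pairs. Put
$$D=|W|-|U|=\frac{(|X|-|Y|)^2-n}2,\qquad k=|X|(|Y|-4).$$
The splits of the edges of $K$ are exactly the disjoint pairs in $U\times W$. Hence $3|K|=|U|(|W|-n+2)$.

A bad edge is {\em pure} if it lies inside a part, and {\em mixed} otherwise. Let $B'$ be the set of mixed edges. Adding one edge to $K$ creates $3k$ copies of $C_3$ if the edge is inside $Y$, and $3|Y|(|X|-4)\ge3k$ copies if it is inside $X$. A mixed edge creates
$$(|X|-2)(|Y|-2)+2\binom{|X|-2}2+2\binom{|Y|-2}2\ge3k+2D$$
copies. By parity, every copy has one or three bad edges. So adding a $C_3$-free 4-graph inside $Y$ shows that $h_{C_3}(n,q)\le g_{C_3}(n,q)$ for $q=o(n^4)$.

In the rest of this section $\gamma>0$ is a sufficiently small constant. The constants in $O(\cdot)$ and $\Omega(\cdot)$ do not depend on it.

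\begin{lemma}\label{core}
Suppose that (\ref{stab}) holds and that every vertex lies in at most $\gamma n^3$ members of $M\cup B'$. Let $N=(1+o(1))n^2/4$. Let $xN=2|B'|$ and $yN=3|B|-2|B'|$ be the numbers of $\Gamma$-edges inside $U$ and inside $W$, so that $y\ge x/2$. Then there is a partition $M=M_1\cup M_2$ with $|M_1|=O(\gamma^2)xN$ and
$$\#C_3\ge3k(|B|-|M|)+Nx\Big(D-\frac{3y}4-O(\gamma^2)(n+|D|)\Big)+\frac{N|M_2|}{20}.$$
\end{lemma}

\begin{proof}
Fix an absolute constant $\rho$ with $\gamma\ll\rho\ll1$. Call a pair $P$
\begin{itemize}
\item {\em big} if $d_B(P)\ge\rho N$;
\item {\em strong} if $d_{B'}(P)\ge\rho N$;
\item {\em full} if $P\in W$ and $d_B(P)\ge(1-2\rho)N$.
\end{itemize}
Big pairs in $U$ are strong. A pair in $W$ lies in at most $(1/2+o(1))N$ pure edges and at most $(1/2+o(1))N$ mixed edges. Thus a full pair lies in at least $(1/2-3\rho)N$ edges of each kind, and it is strong.

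There are $o(N)$ big pairs and $O(x)$ strong pairs, and each vertex lies in $O(\gamma n/\rho)$ strong pairs. Hence
\begin{equation}\label{two}
\hbox{at most $O(\gamma/\rho^2)xN$ quadruples contain two strong pairs.}
\end{equation}

Let $M_1$ consist of the $f\in M$ with $\sum_{P\subset f}d_B(P)>2.9N$. Only $o(xN)$ of these have a split into two big pairs, since one of the two pairs is in $U$. For every other $f\in M_1$, each split contains a pair with $d_B\ge0.8N$, and this pair is strong. These three pairs form a star or a triangle. There are $O(x\gamma^2n^2)$ such stars. There are $O(x^{3/2})$ such triangles, and they lie in $o(xN)$ quadruples. So $|M_1|=O(\gamma^2)xN$.

In $K\cup B$, at least $3k|B|+DxN$ copies have exactly one bad edge. An edge of $M_2=M\setminus M_1$ lies in at most $2.9N\le3k-N/20$ of them. It remains to count those destroyed by the $3|M_1|$ splits $uw$ of edges of $M_1$, where $u\in U$ and $w\in W$. Put $N^+=\max\{|U|,|W|\}=k+O(n+|D|)$.

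First let $u$ be big, and suppose that it belongs to $\mu$ of these splits. They destroy at most $\mu d_B(u)+\tau$ triangles, where $\tau\le\min\{yN,\mu N^+\}$ counts the bad $\Gamma$-edges meeting their other ends. Averaging the two bounds on $\tau$ gives
$$\mu d_B(u)+\tau\le\mu N^++\frac{d_B(u)}{N^+}\,yN.$$
Similarly, $\mu$ splits at a full pair $w$ destroy at most $\mu N^++xN$ triangles. Any remaining split destroys at most $(1-\rho)N\le N^+$.

Let $\ell$ be the number of full pairs, and let $x_1$ be the sum of $d_B(u)/N^+$ over the big $u\in U$. We have shown that $M_1$ destroys at most $3|M_1|N^++N(x_1y+\ell x)$ triangles. By (\ref{two}), counting mixed edges and pure edges respectively gives
$$x_1\le\frac{x-\ell}2+o_\rho(1)x,\qquad y\ge\frac x2+\frac{3\ell}2-o_\rho(1)x,$$
where $o_\rho(1)$ tends to zero with $\rho$. Since $(2y-x)(2x-y)\le xy$, it follows that
$$x_1y+\ell x\le\frac{xy}2+\ell\Big(x-\frac y2\Big)+o_\rho(1)xy\le\Big(\frac23+o_\rho(1)\Big)xy\le\frac{3xy}4.$$
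This proves the lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{C3}.}
Let $q=o(n^4)$ and $g=g_{C_3}(n,q)$. Suppose that $\cH$ has $\ex(n,C_3)+q$ edges and $\#C_3\le g$. Take a partition satisfying (\ref{stab}).

For a vertex $v$, let $i',j,j',i$ be the proportions of the triples of types $(3,0),(2,1),(1,2),(0,3)$ that are {\em absent} from its link. Say that $v$ {\em fits} $X$ if $i,j,1-j'\le\gamma$, and that it fits $Y$ if $i',j',1-j\le\gamma$. All but $o(n)$ vertices fit their own part. Let $Z$ consist of the vertices that fit neither part, and move every other vertex to the part that it fits. This changes the four proportions by $o(1)$, and Lemma \ref{core} applies to $\cH-Z$.

From now on $X,Y,U,W,D,k,B,M,x,y$ refer to $\cH-Z$, whose vertex set $V_0$ has size $n'$. Put
$$z=|Z|,\qquad S=zn',\qquad N=n^2/4,\qquad \Lambda=S+x+y+n+|D|=o(N).$$

Call the $S$ pairs $P=vr$ with $v\in Z$ and $r\in V_0$ {\em special}. Let $U_r$ and $W_r$ be the members of $U$ and $W$ that avoid $r$. Let $a_P$ and $b_P$ be the proportions of $U_r$ and $W_r$ that are {\em not} adjacent to $P$. Put
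$$m_P=\min\{a_P,b_P\},\qquad A=\sum_Pa_P,\qquad A'=\sum_Pb_P.$$
Let $a_v$ and $b_v$ be the averages of $a_{vr}$ and $b_{vr}$ over $r$. Let $I_P$ count the bad $\Gamma$-edges with both ends adjacent to $P$.

For distinct $v,v'\in Z$, let $\cL_{vv'}$ be the set of pairs in $V_0$ adjacent to $vv'$, and let $\alpha,\beta$ be its densities in $U,W$. For $P=vr$ and $P'=v'r'$, let $\chi_{PP'}$ indicate whether they are adjacent, and put
$$\kappa_{PP'}=(1-a_P-a_{P'})^++(1-b_P-b_{P'})^+.$$
Finally, put $N'=\min_r|U_r||W_r|/N=(1+o(1))N$ and
\begin{align*}
\xi_P&=a_Pb_PN'+I_P/N-b_Px-a_Py-nm_P,\\
\xi_v&=n^2(1/2-a_v)(3/2-b_v),\\
\xi_{vv'}&=N(1-\alpha)(1-\beta)+\sum_{r,r'}\big(\chi_{PP'}(\kappa_{PP'}-1)+a_Pb_{P'}+b_Pa_{P'}\big).
\end{align*}
Let $\Xi$ be the sum of all $\xi_P$, $\xi_v$ and $\xi_{vv'}$, the last taken over unordered pairs. Let $E=D-n+x-y+A'-A$.

\medskip\noindent{\bf Claim 1.} For every real $\phi=O(\Lambda)$,
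\begin{equation}\label{main}
x\Big(\frac y4+n\Big)-\frac{\phi E}2-\frac{\phi^2}4+\Xi\le O(\gamma^2)x\Lambda+o\big((S+x+|\phi|)\Lambda\big)+O(\Lambda^{3/2}).
\end{equation}

Proof. We compare $\cH$ with the construction on all $n$ vertices whose parameter is near $D+\theta$, where $\theta=2x+S-2A+\phi$. Call an error {\em negligible} if it is
$$O(\Lambda|M|)+o\big(N\Lambda(S+|\theta|)\big)+O(N\Lambda^{3/2}).$$
Write $Q_0=3(|B|-|M|)$, $e_P=1-a_P-b_P$ and $e=\sum e_P=S-A-A'$. Put $L=\frac12\binom{n'-1}2$. Let $L+J_P$ be the number of neighbors of $P$ in $U\cup W$, so that $J_P=(e_P+o(1))N$.

{\em Upper bound for $g$.} For real $t$, put
$$p(t)=\frac12\Big(\binom n2-t\Big),\qquad Q(t)=3|\cH|-p(t)\big(p(t)+t-n+2\big),$$
and $G(t)=(p(t)-2n)Q(t)$. We expand $Q(D+\theta)$ using
\begin{gather*}
3|\cH|=3|\cH-Z|+\sum_P(L+J_P)+3\sum_{vv'}|\cL_{vv'}|+O(z^3n),\\
\binom n2=\binom{n'}2+S+\binom z2,\qquad\frac{S^2}4=2N\binom z2+\frac{Sn}4+o(S^2).
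\end{gather*}
This gives
\begin{align*}
Q(D+\theta)={}&Q_0+\sum_PJ_P+3\sum_{vv'}(|\cL_{vv'}|-N)\\
&+\frac{\theta(2D+\theta-2n)}4+o\big((S+|\theta|)\Lambda\big).
\end{align*}
Also $Q(t)\ge-O(n)$ for all $t$, since $|\cH|>\ex(n,C_3)$. Hence $Q(D+\theta)=O(N\Lambda)$.

If $t$ is the parameter of a nearly balanced partition of all $n$ vertices, then $g\le G(t)$. Every $t\ge-n/2$ with $t=O(\Lambda)$ is within $O(\sqrt\Lambda)$ of such a parameter. In this range $G'=O(N\Lambda)$, and $G$ is decreasing for $t\le-n/2$. So $g\le G(D+\theta)+O(N\Lambda^{3/2})$.

Finally, $p(D+\theta)-2n=k+(S-\theta)/2+o(S)+O(\sqrt\Lambda)$. Therefore, up to a negligible error,
\begin{align}
g\le{}&kQ_0+k\sum_PJ_P+3N\sum_{vv'}(|\cL_{vv'}|-N)\notag\\
&+N\Big(\frac{\theta(2D+\theta-2n)}4+\frac{(S-\theta)(x+y+e)}2\Big).\label{upper}
\end{align}

{\em Lower bound for $\#C_3$.} Lemma \ref{core} counts the copies avoiding $Z$. Next let $P=vr$ have $n_U$ neighbors in $U$ and $n_W$ neighbors in $W$. Since $|U_r|+|W_r|=2L$ and $|W_r|-|U_r|=D+o(n)$,
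$$n_Un_W\ge a_Pb_P|U_r||W_r|+LJ_P+DN(b_P-a_P)/2-o(N\Lambda).$$
Every pair meets at most $(1+o(1))n$ pairs of the opposite kind. So at most
$$(1+o(1))n\min\{n_U,n_W\}=nJ_P+nNm_P+o(nN)$$
of these $n_Un_W$ choices consist of intersecting pairs. At most $3|M|$ of them are missing. Since $L-n=k+(D+n)/2+o(n)$, the number of triangles formed by $P$ and two pairs in $V_0$ is at least
$$kJ_P+N\Big(\frac{D(1-2a_P)+ne_P}2+a_Pb_PN'-nm_P\Big)+I_P-3|M|-o(N\Lambda).$$

The copies meeting $Z$ in exactly $v,v'$ either use the pair $vv'$ or use two special pairs. Their number is at least
$$\alpha\beta N^2+N\sum_{r,r'}\chi_{PP'}\kappa_{PP'}-o(N^2).$$
Here $|\cL_{vv'}|=(\alpha+\beta+o(1))N$ and $\sum_{r,r'}\chi_{PP'}=2|\cL_{vv'}|$.

Add these counts, subtract (\ref{upper}), and divide by $N$. The terms in $k$ cancel. The terms containing $\phi$ total $-\phi E/2-\phi^2/4$, and the other terms in $D$ cancel by the choice of $\theta$. Apart from the errors, what remains is
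\begin{align*}
&\frac{xy}4+nx+\sum_P\xi_P+n\Big(S-\frac{3A}2-\frac{A'}2\Big)-\frac{S^2}4+AA'\\
&\qquad+\sum_{vv'}\Big(N(1-\alpha)(1-\beta)+2N+\sum_{r,r'}\chi_{PP'}(\kappa_{PP'}-1)\Big).
\end{align*}
Substitute the formula for $S^2/4$, and split $AA'$ into terms belonging to one vertex or to two vertices of $Z$. The expression becomes $x(y/4+n)+\Xi+o(S\Lambda)$.

The error $O(\Lambda|M_2|)$ is absorbed by the term $N|M_2|/20$ in Lemma \ref{core}, and $\Lambda|M_1|=O(\gamma^2)xN\Lambda$. Since $\#C_3\le g$, Claim 1 follows.

\medskip\noindent{\bf Claim 2.} Up to an additive error $o(S\Lambda)$:
\begin{itemize}
\item[(i)] $\Xi\ge\Omega(\gamma)Sn$;
\item[(ii)] $\Xi\ge\Omega(\gamma)Sy-O(Sx)$;
\item[(iii)] $\Xi\ge\Omega(\gamma^2)S^2$, provided that $z\ge10^4$ and $A'\le A+S/20$.
\end{itemize}

Proof. Put $\omega=\Lambda/N=o(1)$. Without the terms $a_Pb_PN'$, the sum $\Xi$ is at least $-O(S\Lambda)$. If more than $\omega^{1/6}S$ special pairs have $m_P\ge\omega^{1/3}$, then these terms make $\Xi\ge S\Lambda$, and we are done. Otherwise, at a cost of $o(S\Lambda)$, we may ignore $o(S)$ special pairs and $o(z)$ vertices of $Z$. We may thus assume that $m_P=o(1)$, and that $m_{vr}$ has average $o(1)$ for each $v$ considered. We omit $o(1)$ terms in densities.

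{\em The link of $v$.} We have $a_v=(j+j')/2$. Let $X^*$ and $Y^*$ consist of those $r$ in $X$ and $Y$ for which $a_{vr}\ge b_{vr}$, and let $\zeta,\eta$ be their densities. An absent triple of type $(2,1)$ is counted by $a_{vr}$ at its vertices in $X$, and by $b_{vr}$ at its vertex in $Y$. So, with $o(n^3)$ exceptions, it has two vertices in $X^*$ and one in $Y\setminus Y^*$. Treating the other types in the same way gives
$$j\le\zeta^2(1-\eta),\qquad j'\le\eta^2(1-\zeta),\qquad i\le(1-\eta)^3,\qquad i'\le(1-\zeta)^3.$$
If $j+j'\ge1-\gamma/10$, then $\zeta\eta+(1-\zeta)(1-\eta)\le\gamma/10$. Then either $\zeta+(1-\eta)\le\gamma/5$ or $\eta+(1-\zeta)\le\gamma/5$, and $v$ fits a part. As $v\in Z$, we conclude that
\begin{equation}\label{av}
a_v\le1/2-\gamma/20,\qquad\hbox{and so}\qquad\xi_v\ge\gamma n^2/40.
\end{equation}

We next show that, on averaging over $r$,
\begin{equation}\label{var}
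{\mathbb E}\,a_{vr}(1-a_{vr})\ \hbox{ and }\ {\mathbb E}\,b_{vr}(1-b_{vr})\quad\hbox{are at least}\quad a_v(1-2a_v)/8.
\end{equation}
Suppose that a $0/1$ function of independent variables has mean $j$ and is symmetric in two of them. By Bessel's inequality, its conditional expectation $f$ on one of these two has variance at most $j(1-j)/2$. Hence ${\mathbb E}f(1-f)\ge j(1-j)/2$. This applies to $a_{vr}$ for $r\in X$.

For $r\in Y$, write $b_{vr}=(b'+b'')/2$, where $b'$ and $b''$ are the proportions of absent pairs inside $X$ and inside $Y$. Their means are $j$ and $i$. Since $4b_{vr}(1-b_{vr})\ge b''(1-b'')+|b'-b''|$, the left side has mean at least
$$i(1-i)/2+|j-i|\ge j(1-j)/2.$$
The same bounds hold with $X,Y$ interchanged and $j'$ in place of $j$. As $j(1-j)+j'(1-j')\ge2a_v(1-2a_v)$, we obtain (\ref{var}).

{\em The terms $\xi_P$.} On average over $r$, only $o(N\Lambda)$ bad $\Gamma$-edges involve $r$, and we ignore them. Suppose that $b_P=o(1)$. The non-neighbors of $P$ in $W_r$ meet at most $(1+o(1))b_PN^2$ bad $\Gamma$-edges. Hence
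$$a_Pb_PN'+I_P/N\ge(1-o(1))a_Py,$$
and $\xi_P\ge-o(\Lambda)$. The case $a_P=o(1)$ is symmetric.

Now count only the $\Gamma$-edges that come from pure edges. There are $(y-x/2)N$ of them, and each pair meets at most $(1/2+o(1))N$. For every $P$, the same argument gives
$$a_Pb_PN'+I_P/N\ge(\min\{1,2a_P\}-o(1))(y-x/2).$$
Therefore
\begin{equation}\label{p1}
\xi_P\ge a_P(1-a_P)y-O(x)-o(\Lambda).
\end{equation}

When $a_v$ is small we need another estimate. Choose a pure edge $f$, and vertices $r\in X\setminus f$ and $r'\in Y\setminus f$. One possibility is that some split of $f$ is counted by $I_{vr}$ or $I_{vr'}$. Otherwise, using two different splits, we find distinct $p,p_1,p_2\in f$ such that $vpp_1r$ and $vpp_2r'$ are not edges. Then $vp$ has non-neighbors $p_1r$ and $p_2r'$, one in $U$ and one in $W$.

Each outcome of either kind arises from $O(n)$ choices of $(f,r,r')$. So $\sum_r(a_{vr}b_{vr}N'+I_{vr}/N)\ge c_0n(y-x/2)$ for an absolute constant $c_0>0$. Hence
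\begin{equation}\label{p2}
\sum_r\xi_{vr}\ge n(c_0-a_v)y-O(nx)-o(n\Lambda).
\end{equation}
Use (\ref{p2}) if $a_v\le c_0/2$, and use (\ref{av}), (\ref{var}) and (\ref{p1}) otherwise. We get $\sum_P\xi_P\ge\Omega(\gamma)Sy-O(Sx)$.

{\em The terms $\xi_{vv'}$.} If $b_P=a_{P'}=0$, then the summand for $P,P'$ is either $a_Pb_{P'}$ or $(1-a_P)(1-b_{P'})$. The case $a_P=b_{P'}=0$ is symmetric. In the other two cases $\kappa_{PP'}\ge1$. So the summand is always at least $a_P(1-a_P)b_{P'}(1-b_{P'})\ge0$. All three sums in $\Xi$ are therefore nonnegative up to $o(S\Lambda)$, and (i) and (ii) follow.

For (iii), suppose first that at least $z/400$ vertices have $a_v\ge1/400$. By (\ref{av}) and (\ref{var}), any two of them have $\xi_{vv'}=\Omega(\gamma^2n^2)$, which suffices.

Otherwise $A\le S/200$, and so $A+A'\le S/16$. Using $\kappa_{PP'}-1\ge1-a_P-b_P-a_{P'}-b_{P'}$, we get
\begin{align*}
\xi_{vv'}&\ge N(1-\alpha)(1-\beta)+2N(\alpha+\beta)-4N(a_v+b_v+a_{v'}+b_{v'})\\
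&\ge N-4N(a_v+b_v+a_{v'}+b_{v'}).
\end{align*}
This has average at least $N/2$, and Claim 2 is proved.

\medskip
Take $\phi=-E$ in (\ref{main}). By Claim 2(i), $E^2\le O(\gamma^2)\Lambda^2$, so $|E|\le\Lambda/1000$. Put $\Lambda_0=x+y+n$. The definition of $E$ now gives $\Lambda\le3(S+\Lambda_0)$. Also $y/4+n\ge\Lambda_0/12$. From now on we use (\ref{main}) with $\phi=0$. Note that $\Lambda^{3/2}=o(S\Lambda)$ if $S>0$.

Case 1: $S>\Lambda_0/\gamma$. Then $z\ge10^4$ and $\Lambda\le4S$. Since $D\ge-n/2$, we have $A'-A\le|E|+2\Lambda_0\le S/20$. By Claim 2(iii),
$$x^2/12+\Omega(\gamma^2)S^2\le O(\gamma^2)xS+o(S^2)\le x^2/12+O(\gamma^4)S^2.$$
This is impossible for small $\gamma$.

Case 2: $0<S\le\Lambda_0/\gamma$. Then $\Lambda=O(\Lambda_0/\gamma)$, so (\ref{main}) gives $x\Lambda_0/24+\Xi\le o(S\Lambda)$. Claim 2(i) yields $x=o(\Lambda)$ and $n=o(\Lambda)$. Claim 2(ii) then yields $y=o(\Lambda)$. So $\Lambda_0=o(\Lambda)$, a contradiction.

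Case 3: $S=0$. Now (\ref{main}) gives $x\Lambda_0=O(\Lambda^{3/2})$, so $x=o(\Lambda)$. Thus $D=n+y-x+E\ge0.99(n+y)$, and Lemma \ref{core} gives
$$\#C_3\ge3k(|\cH|-|K|)+Nx(n+y)/5+N|M_2|/20.$$
The first term is at least $g$. Hence $\#C_3=g$, the partition is a minimizing one, $x=0$ and $M=\emptyset$.

Since $D>0$, we have $|X|>|Y|$, and an edge inside $X$ creates more than $3k$ copies. Therefore all bad edges lie in $Y$, and no three of them form a copy of $C_3$. \qed

\section{The range of equality}

{\bf Proof of Corollary \ref{range}.}
Write $c=c(n,F)$ and $\Delta=\ex(n,F)-|K(\cP)|$. Then $c$ is the minimum of $c(\cP)$ over the partitions with $\Delta=0$. By Theorems \ref{books} and \ref{C3}, it suffices for the first assertion to show that $c(\cP)(q+\Delta)\ge qc$ whenever $\Delta>0$.

\medskip
Let $F\in\{P_2,P_3\}$, and suppose that the largest and smallest parts differ in size by $t\ge2$. Moving one vertex between them shows that $\Delta=\Omega(tn^2)$. Also $c(\cP)\ge c-O(tn^2)$. So
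$$c(\cP)(q+\Delta)-qc\ge\Omega(tn^5)-O(tn^2q),$$
which is positive for $q\le\delta n^3$.

For sharpness, let $t$ be a large constant. For $P_2$, enlarge each of the first two parts by $t$ at the expense of the other two. Halve these two parts, and add edges that meet all four halves. For $P_3$, take $|X|=\lfloor s\rfloor+t$ and add a $P_3$-free 4-graph inside $X$.

In both constructions the added edges contain no live triple. So a copy with an added page has all its pages added. For $P_2$, its two tips then lie in one half, and no base exists. For $P_3$, its base is then added too, which we have excluded. Thus no copy uses two added edges. Each added edge creates at most $c-\Omega(n^2)$ copies, while $\Delta=O(n^2)$. Hence $h_F(n,q)<qc$ for $q=\lceil Cn^3\rceil$ and all large $n$.

\medskip
Now let $F\in\{P_4,C_3\}$. Take $|X|\ge|Y|$ and put $u=(|X|-|Y|)^2$. Then
$$48|K|=(n^2-3n+4)^2-(u-3n+4)^2.$$
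If $u_*$ belongs to an extremal partition, then $48\Delta=(u-u_*)(u+u_*-6n+8)$. So $\Delta>0$ implies $\Delta\ge|u-u_*|/48$. For $P_4$ and $C_3$ respectively,
$$c(\cP)=4\binom{n/2-2}3+\frac{(n-6)u}4,\qquad c(\cP)=\frac{3(n^2-u)}4-6(n+\sqrt u).$$
In both cases $c(\cP)\ge c\,(1-O(|u-u_*|/n^2))$. This gives $c(\cP)(q+\Delta)\ge qc$ for $q\le\delta n^2$.

For sharpness, let $t\equiv1\pmod3$, and compare $u=4t^2$ with $u=4(t+1)^2$.
\begin{itemize}
\item For $C_3$, take $3n=4t^2+4t+4$. The first value is extremal and the second is cheaper.
\item For $P_4$, take $3n=4t^2+4t+10$. The second value is extremal and the first is cheaper.
\end{itemize}
In each case $n$ is even, and the cheaper partition has $\Delta=O(\sqrt n)$ and $c(\cP)\le c\,(1-\Omega(n^{-3/2}))$. Hence $g_F(n,q)<qc$ for $q=\lceil Cn^2\rceil$. \qed

\end{document}
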